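# Automaticity of Finitely Generated Commutative Monoids Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** An automatic structure describes a semigroup by a regular language of representatives on which finite automata recognise multiplication. Every finitely generated abelian group has one, but Hoffmann and Thomas showed in 2002 that some finitely generated commutative semigroups do not. We study the problem of recognising those that do, and obtain two results. First, we associate a commutative monoid with every finite system of rational simplices glued by affine embeddings. This monoid is biautomatic if the orbits of the gluing have bounded size, and otherwise it is not even quasi-automatic. Second, we deduce that no algorithm decides whether a finitely presented commutative monoid is automatic. The same holds for biautomaticity, asynchronous automaticity and quasi-automaticity. These problems remain undecidable for a fixed number of generators, and for semigroups of diagonal integer matrices of a fixed size.

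## 1 Introduction

Automatic structures were introduced for groups [9] and extended to semigroups by Campbell, Robertson, Ruškuc and Thomas [7]. Informally, a semigroup is *automatic* if its elements have representatives in a regular language, and a finite automaton reading two representatives in parallel can check whether one element is the other times a given generator. Allowing the automaton to read the two words at different speeds gives the larger classes of *asynchronously automatic* and *quasi-automatic* semigroups [2].

Finitely generated commutative semigroups are algorithmically well behaved. They are finitely presented [17], and their uniform word problem is decidable [14]. It was asked in [7] whether all of them are automatic. Hoffmann and Thomas [10] answered this with the non-automatic commutative semigroup

$$\langle a,b,x,y \mid a^2x=bx,\ b^2y=ay\rangle .$$

Their example raises the problem of determining *which* finitely generated commutative semigroups are automatic. To our knowledge, it has remained open whether this can be decided from a presentation.

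**Our contribution.** We show that it cannot.

*A geometric criterion.* A *gluing system* $G$ is a finite graph whose vertices and edges carry simplices, with each edge simplex affinely embedded in the simplices of its endpoints. It determines a finitely presented commutative monoid $M(G)$. We prove that all four notions of automaticity coincide for $M(G)$, and that they hold exactly when the gluing identifies boundedly many points with any given point (Theorem 3.1).

*Undecidability.* Every property of commutative monoids lying between biautomaticity and quasi-automaticity is undecidable (Theorem 4.1). This holds for strong semilattices of free commutative monoids of rank at most three. With rank five, it holds for a fixed semilattice and a fixed number of generators.

*Size of automatic structures.* For automatic commutative monoids, the size of the smallest automaton for a language of representatives has no computable bound in terms of the presentation (Corollary 4.5).

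**Illustration of our results.** Consider triples of non-negative integers under componentwise multiplication. Let $M_{\mathrm{ex}}$ be generated by the eight triples in $\{0,1\}^3$ and by

$$\begin{array}{llllll}
(2,0,0), & (3,0,0), & (0,2,0), & (0,3,0), & (0,0,2), & (0,0,3),\\
(4,4,0), & (9,9,0), & (0,4,4), & (0,9,9), & (4,0,4), & (6,0,9).
\end{array}$$

The first row gives each coordinate a copy of $\mathbb N^2$, whose directions form an interval. The second row glues the three intervals in a cycle, and going once around this cycle halves the interval. By our criterion, $M_{\mathrm{ex}}$ is not quasi-automatic. We know of no earlier finitely generated commutative example of this kind. Replacing $(6,0,9)$ by $(9,0,9)$ removes the contraction and gives a biautomatic monoid.

**Related work.** *Results on semigroups.* Finitely generated cancellative commutative semigroups are automatic [4, Theorem 5.4.2]. Every finitely generated commutative semigroup has a regular language of unique shortest representatives [5], so the obstruction lies in multiplication. Cain and Pfeiffer [6] proved that automaticity is undecidable for word-hyperbolic semigroups. Their reduction starts from context-free grammars and does not apply to commutative semigroups.

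*Triangulations.* Neumann and Shapiro [16] classified the automatic structures on $\mathbb Z^n$, up to equivalence, by ordered rational triangulations of the sphere. Leary and Minasyan [13] used this description to show that certain groups are not biautomatic. Our Lemma 3.3 and the construction in Theorem 3.1(B) adapt the ideas of [16] to several orthants related by partial maps. We prove everything we need in that setting.

*Piecewise affine dynamics.* The simulation of Turing machines by piecewise affine maps of the plane goes back to Moore [15]. We reduce from the torsion problem of the Brin–Thompson group $2V$. Belk and Bleak [1] proved that problem undecidable using a theorem of Kari and Ollinger [12].

## 2 Preliminaries

We write $\mathbb N$ for the non-negative integers and $\|x\|=\sum_i|x_i|$ for the norm of a vector. A matrix is *stochastic* if it is non-negative and each column sums to $1$. Such a matrix preserves the norm of non-negative vectors and increases the norm of no vector.

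### 2.1 Automatic structures

A relation on words is *rational* if a nondeterministic two-tape automaton accepts it. Rational relations are closed under composition [8] and under intersection with products of regular languages. A relation is *right-synchronous* if it becomes a regular language over pairs of letters when the shorter word in each pair is padded on the right. *Left-synchronous* relations are defined by padding on the left.

Let $S$ be a semigroup, $A$ a finite alphabet, and $\mu\colon A^+\to S$ a homomorphism. Let $L\subseteq A^+$ be regular with $\mu(L)=S$. For $g\in S$ put

$$R_{=}=\{(w,w')\in L^2:\mu(w)=\mu(w')\},\qquad R_g=\{(w,w')\in L^2:\mu(w)g=\mu(w')\}.$$

**Definition 2.1.** The semigroup $S$ is *automatic* if, for some $A,\mu,L$, the relation $R_=$ and the relations $R_{\mu(a)}$, $a\in A$, are right-synchronous. It is *asynchronously automatic* if they can be chosen to be accepted by deterministic two-tape automata, and *quasi-automatic* if they can be chosen rational. It is *biautomatic* if these relations and their analogues for left multiplication can be chosen both left- and right-synchronous.

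This is the strongest of the notions of biautomaticity in [11]. We have

$$\text{biautomatic}\Rightarrow\text{automatic}\Rightarrow\text{asynchronously automatic}\Rightarrow\text{quasi-automatic}.$$

In a quasi-automatic structure, $R_g$ is rational for every $g\in S$, because it is a composition of relations $R_{\mu(a)}$ [2].

### 2.2 Gluing systems and their monoids

**Definition 2.2.** A *gluing system* $G$ consists of:

- a finite simple graph $(V,E)$ with $|V|\ge3$, for which we put $Y^\circ=V\cup E$;
- an integer $m\ge1$, and a *rank* $r_\alpha\ge1$ for each $\alpha\in Y^\circ$;
- for each edge $e$ and each endpoint $v$ of $e$, a stochastic $r_v\times r_e$ matrix $\Psi_{e,v}$ with linearly independent columns and entries in $\frac1m\mathbb N$.

The rank of $G$ is $\max_\alpha r_\alpha$.

Let $X_\alpha=\mathbb R_{\ge0}^{r_\alpha}$. A *point* is a pair $(\alpha,x)$ with $x\in X_\alpha$. We say that $(e,x)$ and $(v,\Psi_{e,v}x)$ are *linked*. An *orbit* is a connected component of the undirected graph of links. All points of an orbit have the same norm. The system $G$ is *bounded* if there is a finite bound on the number of points in an orbit.

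Let $Y=Y^\circ\cup\{\top,\bot\}$. Order $Y$ by making $\top$ greatest, making $\bot$ least, and putting $v<e$ when $v$ is an endpoint of $e$. Since the graph is simple, any two elements have a meet $\alpha\wedge\beta$. Put

$$C_v=\mathbb N^{r_v},\qquad C_e=m\mathbb N^{r_e},\qquad C_\top=C_\bot=\{0\},\qquad r_\top=r_\bot=0 .$$

For $\alpha\ge\beta$, define $\varphi_{\alpha,\beta}\colon C_\alpha\to C_\beta$ as follows. It is the identity if $\alpha=\beta$, it is $\Psi_{e,v}$ if $(\alpha,\beta)=(e,v)$, and it is zero otherwise. We use the same symbol for its linear extension. Then $\varphi_{\beta,\delta}\varphi_{\alpha,\beta}=\varphi_{\alpha,\delta}$ whenever $\alpha\ge\beta\ge\delta$. Hence

$$M(G)=\{(\alpha,x):\alpha\in Y,\ x\in C_\alpha\}$$

is a commutative monoid with identity $(\top,0)$ under the product

$$(\alpha,x)(\beta,y)=(\delta,\ \varphi_{\alpha,\delta}x+\varphi_{\beta,\delta}y),\qquad\delta=\alpha\wedge\beta .$$

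This is the *strong semilattice* of the free commutative monoids $C_\alpha$. We call $\alpha$ the *type* of $(\alpha,x)$.

**Lemma 2.3.** *From $G$ one can compute a finite presentation of $M(G)$ with $\sum_{\alpha\in Y}(1+r_\alpha)$ generators. One can also compute an embedding of $M(G)$ into the diagonal $|V|\times|V|$ matrices over $\mathbb N$.*

The proof is in Appendix A.

**Example 2.4.** Take the triangle on $\{1,2,3\}$, with all ranks equal to $2$ and $m=2$. Let all matrices be the identity, except

$$\Psi_{\{1,3\},1}=\begin{pmatrix}1&1/2\\0&1/2\end{pmatrix}.$$

The embedding of Lemma 2.3 identifies $M(G)$ with $M_{\mathrm{ex}}$. Following links around the triangle takes $(1-z,z)\in X_1$ to $(1-z/2,z/2)$. Thus $G$ is not bounded.

## 3 Automaticity and Bounded Orbits

In this section we determine when the monoid of a gluing system is automatic.

**Theorem 3.1.** *Let $G$ be a gluing system.*

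*(A) If $M(G)$ is quasi-automatic, then $G$ is bounded.*

*(B) If $G$ is bounded, then $M(G)$ is biautomatic.*

**Intuition.** A word representing $(\alpha,x)$ traces a curve from $0$ to $x$ in $X_\alpha$. At large scale, an automatic structure forces this curve to be a polygon whose directions come from a finite set. It also forces the matrices $\Psi_{e,v}$ to map such polygons to one another. The side lengths are then constant along an orbit, which leaves only boundedly many possible endpoints.

Conversely, if the orbits are bounded, the orthants have a finite subdivision that the gluing respects. Walking along the barycentres of its cells gives a compatible family of polygons, and these can be spelled by a regular language.

**Proof of Theorem 3.1 (A).** Fix a quasi-automatic structure $A,\mu,L$ on $M(G)$. The type of $\mu(w)$ is the meet of the types of the letters of $w$. So the set $L_\alpha$ of words of type $\alpha$ in $L$ is regular.

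For $\alpha\in Y^\circ$, let $A_\alpha$ be the set of letters of type at least $\alpha$. Define a homomorphism $\operatorname{val}_\alpha\colon A_\alpha^*\to C_\alpha$ by $\operatorname{val}_\alpha(a)=\varphi_{\beta,\alpha}y$ when $\mu(a)=(\beta,y)$. Then $L_\alpha\subseteq A_\alpha^+$, and $\mu(w)=(\alpha,\operatorname{val}_\alpha w)$ for $w\in L_\alpha$.

Call a curve $\sigma\colon[0,h]\to X_\alpha$ *rising* if its coordinates are non-decreasing and $\|\sigma(t)\|=t$. Such a curve satisfies $\|\sigma(t)-\sigma(t')\|=|t-t'|$. For rising curves $\pi,\sigma$ with the same domain, the inequality $\|\pi(t)-\sigma(t')\|\le K$ gives $|t-t'|\le K$. Therefore

$$\|\pi(t)-\sigma(t')\|\le K\quad\Longrightarrow\quad\|\pi(t)-\sigma(t)\|\le2K. \tag{1}$$

For $w\in L_\alpha$, let $\pi_w\colon[0,\|\operatorname{val}_\alpha w\|]\to X_\alpha$ be the rising curve that joins the values of consecutive prefixes of $w$ by segments.

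**Lemma 3.2.** *There is a constant $K$ with the following property. Let $\alpha\ge\beta$ be in $Y^\circ$, and let $w\in L_\alpha$ and $w'\in L_\beta$ satisfy $\operatorname{val}_\beta w'=\varphi_{\alpha,\beta}\operatorname{val}_\alpha w$. Then $\|\varphi_{\alpha,\beta}\pi_w(t)-\pi_{w'}(t)\|\le K$ for all $t$.*

*Proof.* Write $\varphi=\varphi_{\alpha,\beta}$. The pairs $(w,w')$ in question form the rational relation $R_{(\beta,0)}\cap(L_\alpha\times L_\beta)$. Take a two-tape automaton for it in which every transition reads at most one letter and every state lies on an accepting path. For each state $s$, fix the label $(z_s,z'_s)$ of a path from $s$ to a final state.

If $(u,u')$ labels a path from an initial state to $s$, then $(uz_s,u'z'_s)$ is accepted. Hence

$$\varphi\operatorname{val}_\alpha u-\operatorname{val}_\beta u'=\operatorname{val}_\beta z'_s-\varphi\operatorname{val}_\alpha z_s ,$$

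and the right-hand side takes finitely many values. On an accepting path for $(w,w')$, every prefix $u$ of $w$ is paired in this way with a prefix $u'$ of $w'$. Every point of $\pi_w$ is at bounded distance from the value of a prefix. So every point of $\varphi\pi_w$ is at bounded distance from a point of $\pi_{w'}$. Both curves are rising and have the same domain, so (1) applies. ∎

Let $D\subseteq X_\alpha$ be a finite set of vectors of norm $1$. A *$(D,k)$-polygon* is a rising curve made of at most $k$ segments, each with velocity in $D$.

**Lemma 3.3.** *Suppose that $L_\alpha$ is accepted by an automaton with at most $k$ states. Then there are a constant $K'$ and a set $D_\alpha$ with $1\le|D_\alpha|\le k$ such that every $\pi_w$, $w\in L_\alpha$, is within uniform distance $K'$ of a $(D_\alpha,k)$-polygon with the same domain.*

*Proof.* We may assume that every state lies on an accepting path. Write $\operatorname{val}$ for $\operatorname{val}_\alpha$.

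We first show that the values of all cycles at a given state $s$ lie on one ray. Let $p,q$ label cycles at $s$. Choose $u,z$ labelling paths from an initial state to $s$ and from $s$ to a final state. The words $up^nq^nz$ and $uq^np^nz$ belong to $L_\alpha$ and have the same value. By Lemma 3.2 with $\beta=\alpha$, the vector $\operatorname{val}(up^n)$ is within distance $K$ of the curve of $uq^np^nz$. Dividing by $n$ and letting $n\to\infty$ gives

$$\operatorname{val}p\in[0,\operatorname{val}q]\ \cup\ [\operatorname{val}q,\ \operatorname{val}q+\operatorname{val}p].$$

Thus $\operatorname{val}p$ and $\operatorname{val}q$ are linearly dependent. Since all values are non-negative, there is $d_s\in X_\alpha$ of norm $1$ such that every cycle at $s$ has its value in $\mathbb R_{\ge0}d_s$. Let $D_\alpha$ be the set of these vectors.

Now take an accepting path for $w$. Repeatedly cutting at the last visit to the current state gives

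$$w=p_1a_1p_2\cdots a_{j-1}p_j,\qquad j\le k,$$

where the $a_i$ are letters and $p_i$ labels a possibly empty cycle at a state $s_i$. Let $a_j$ be the empty word. Let $\sigma$ be the polygon that moves with velocity $d_{s_i}$ for time $h_i=\|\operatorname{val}(p_ia_i)\|$, for $i=1,\dots,j$.

Let $B$ bound the norm of the value of a letter. Then $\|\operatorname{val}(p_ia_i)-h_id_{s_i}\|\le2B$. Every prefix $p'$ of $p_i$ can be completed to a cycle at $s_i$ by fewer than $k$ letters, so

$$\bigl\|\operatorname{val}p'-\|\operatorname{val}p'\|\,d_{s_i}\bigr\|\le2kB .$$

Consequently $\|\operatorname{val}u-\sigma(\|\operatorname{val}u\|)\|\le4kB$ for every prefix $u$ of $w$. Both $\pi_w$ and $\sigma$ are $1$-Lipschitz, so $K'=(4k+2)B$ works. ∎

Choose $k$ large enough for all $\alpha\in Y^\circ$. We show that every orbit has at most

$$N=|Y^\circ|\,k^k \tag{2}$$

points. This is clear for orbits of norm $0$.

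Suppose that some other orbit contains distinct points $(\alpha_j,x_j)$, $0\le j\le N$. We may choose them so that they are connected by a tree of links. The tuples of non-negative vectors satisfying the equations of these links form a rational polyhedral cone. Rational tuples are dense in this cone, and being distinct and non-zero is an open condition. So we may assume that the $x_j$ are rational and, after scaling, that $x_j\in C_{\alpha_j}$. Let $h>0$ be their common norm.

For $n\ge1$, choose $w_{j,n}\in L_{\alpha_j}$ with value $nx_j$. By Lemma 3.3, the curve

$$t\mapsto\tfrac1n\,\pi_{w_{j,n}}(nt),\qquad t\in[0,h],$$

is within distance $O(1/n)$ of a $(D_{\alpha_j},k)$-polygon. These polygons on $[0,h]$ form a compact set, since each is specified by one of finitely many sequences of velocities and by $k$ non-negative durations summing to $h$. Along a subsequence of $n$, therefore, the rescaled curves converge uniformly for all $j$ to $(D_{\alpha_j},k)$-polygons $\sigma_j$ with $\sigma_j(h)=x_j$.

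For a link $x_{j'}=\Psi_{e,v}x_j$ of the tree, Lemma 3.2 gives $\sigma_{j'}=\Psi_{e,v}\sigma_j$. Since $\Psi_{e,v}$ is injective, these two polygons change velocity at exactly the same times. The tree is connected, so all the $\sigma_j$ change velocity at the same times.

These times divide $[0,h]$ into at most $k$ intervals. The point $(\alpha_j,x_j)$ is determined by $\alpha_j$ and by the velocities of $\sigma_j$ on these intervals. There are at most $N$ possibilities for these data, which contradicts the choice of $N+1$ distinct points. ∎

**Proof of Theorem 3.1 (B).** Assume that $G$ is bounded. We use two geometric lemmas, proved in Appendices B and C.

**Lemma 3.4.** *Each $X_\alpha$ has a finite partition into relatively open rational polyhedral cones, called cells, such that:*

1. *$\{0\}$ is a cell, and the closure of every cell is a union of cells;*
2. *each $\Psi_{e,v}$ maps every cell of $X_e$ onto a cell of $X_v$.*

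For a non-zero cell $c$, let $b_c$ be the average of the vertices of the polytope $\{x\in\bar c:\|x\|=1\}$. This is a rational vector of norm $1$ in $c$. Write $c\succ c'$ if $c'\subseteq\bar c\setminus c$, in which case $\dim c'<\dim c$. A *chain* is a possibly empty sequence $c_1\succ\dots\succ c_j$ of non-zero cells. Its length is at most the rank $r$ of $G$.

**Lemma 3.5.** *Every $x\in X_\alpha$ has a unique expression $x=\sum_{i=1}^j\lambda_ib_{c_i}$ with $c_1\succ\dots\succ c_j$ a chain and all $\lambda_i>0$. Let $\gamma_x\colon[0,\infty)\to X_\alpha$ start at $0$, move with velocity $b_{c_i}$ for time $\lambda_i$ for $i=1,\dots,j$, and then rest at $x$. Then:*

1. *$\gamma_{\Psi_{e,v}x}=\Psi_{e,v}\gamma_x$ for $x\in X_e$;*
2. *there is $K_0$ such that $\|\gamma_x(t)-\gamma_y(t)\|\le K_0\|x-y\|$ for all $x,y\in X_\alpha$ and $t\ge0$.*

*The representatives.* Choose an integer $Q\ge1$ such that $Qb_c\in C_\alpha$ for every $\alpha\in Y^\circ$ and every non-zero cell $c$ of $X_\alpha$. Our alphabet is

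$$A=\{(\alpha,y)\in M(G):\|y\|\le Qr\}.$$

It contains the letters $a_c=(\alpha,Qb_c)$. Let $B_\alpha$ be the set of letters of type $\alpha$. Put $L_\top=B_\top$ and $L_\bot=B_\bot$. For $\alpha\in Y^\circ$ put

$$L_\alpha=\bigcup_{c_1\succ\dots\succ c_j}a_{c_1}^*\cdots a_{c_j}^*\,B_\alpha ,$$

where the union is over the chains in $X_\alpha$. The language $L=\bigcup_{\alpha\in Y}L_\alpha$ is regular. For a word over $B_\alpha$, write $\operatorname{val}$ for the sum of its vectors.

Every element has a representative in $L$. Indeed, write $x\in C_\alpha$ as in Lemma 3.5 and put $n_i=\lfloor\lambda_i/Q\rfloor$. The remainder $y=x-\sum_in_iQb_{c_i}$ is non-negative and lies in the group generated by $C_\alpha$, so $y\in C_\alpha$. Moreover $\|y\|\le Qr$. Thus

$$a_{c_1}^{n_1}\cdots a_{c_j}^{n_j}\,(\alpha,y) \tag{3}$$

represents $(\alpha,x)$.

Now let $w$ be any word of the form (3), with value $x$, and put $x_0=x-y$. For $t\in\mathbb N$, let $w[t]$ be the prefix of length $\min(t,|w|)$. Then $\operatorname{val}w[t]=\gamma_{x_0}(Qt)$ for $t<|w|$, and $\operatorname{val}w[t]=\gamma_{x_0}(Qt)+y$ for $t\ge|w|$. Also $|w|=\|x_0\|/Q+1$. With $K_1=(K_0+1)Qr$, Lemma 3.5 gives

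$$\|\operatorname{val}w[t]-\gamma_x(Qt)\|\le K_1,\qquad\bigl|\,|w|-\|x\|/Q\,\bigr|\le r+1. \tag{4}$$

In particular, each element has finitely many representatives.

*The multiplication relations.* Fix a letter $a=(\beta,y)$. The relation $R_a$ is the union over $\alpha\in Y$ of the parts $R_a\cap(L_\alpha\times L_\delta)$, where $\delta=\alpha\wedge\beta$. It suffices to show that each part is left- and right-synchronous.

If $\alpha=\top$, the part is finite. If $\delta=\bot$, it equals $L_\alpha\times L_\bot$, a product of regular languages. Both are synchronous on either side.

In the remaining case $\alpha,\delta\in Y^\circ$. Put $\varphi=\varphi_{\alpha,\delta}$ and $z=\varphi_{\beta,\delta}y$. A pair $(w,w')\in L_\alpha\times L_\delta$ belongs to $R_a$ exactly when $\operatorname{val}w'=\varphi\operatorname{val}w+z$. For such a pair, with $x=\operatorname{val}w$, Lemma 3.5 and (4) give

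$$\|\varphi\operatorname{val}w[t]-\operatorname{val}w'[t]\|\le2K_1+\|\gamma_{\varphi x}(Qt)-\gamma_{\varphi x+z}(Qt)\|\le2K_1+K_0\|z\| .$$

So a finite automaton reading the right-padded pair can store the integer vector $\varphi\operatorname{val}w[t]-\operatorname{val}w'[t]$. It rejects if this vector exceeds the bound. It accepts if the final vector is $-z$ and the two words belong to $L_\alpha$ and $L_\delta$.

By (4), and because $\|\varphi x\|=\|x\|$, the lengths of $w$ and $w'$ differ by a bounded amount. Left padding therefore shifts one word against the other by boundedly many letters. The stored vector is still bounded, so the same construction works with a larger bound.

Finally, $R_==R_{(\top,0)}$, and the relations for left multiplication equal those for right multiplication by commutativity. Hence $M(G)$ is biautomatic. ∎

## 4 Undecidability of Automaticity

We now apply the criterion to gluing systems that simulate computation.

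**Theorem 4.1.** *Let $\mathcal P$ be a property that holds for every biautomatic commutative monoid and fails for every commutative monoid that is not quasi-automatic. No algorithm decides, from a finite presentation of a commutative monoid, whether it has $\mathcal P$. This remains true under either of the following restrictions.*

*(A) The monoid is $M(G)$ for a given gluing system of rank $3$.*

*(B) The monoid is $M(G)$ for a given gluing system of rank $5$ whose graph and ranks are fixed. In particular, the number of generators is fixed.*

The proof passes through piecewise affine maps. For us, a *piecewise affine map* $F$ in dimension $d$ is given by a non-empty finite list of pairwise disjoint closed rational boxes in $[0,1]^d$, possibly of lower dimension. On each box, $F$ is an injective rational affine map into $[0,1]^d$. Elsewhere it is undefined. We call $F$ *bounded* if there is a finite bound on the sizes of the forward orbits $\{z,F(z),F^2(z),\dots\}$, where an orbit stops when $F$ is undefined.

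**Lemma 4.2.** *From $F$ one can compute a gluing system $G_F$ of rank $d+1$ that is bounded if and only if $F$ is bounded. Every forward orbit of $F$ embeds in an orbit of $G_F$. The graph and the ranks of $G_F$ depend only on $d$ and on the list of dimensions of the boxes.*

The proof is in Appendix D.

**The group $2V$.** Let $\mathfrak C=\{0,1\}^\omega$. The group $2V$ [3] consists of the bijections $g$ of $\mathfrak C^2$ that have a *table*. A table is a finite list of quadruples $(p,q,p',q')$ of binary words such that the sets $p\mathfrak C\times q\mathfrak C$ partition $\mathfrak C^2$ and

$$g(p\xi,q\eta)=(p'\xi,q'\eta)\qquad(\xi,\eta\in\mathfrak C).$$

We use the following published facts. The group $2V$ is finitely generated, a table can be computed from a word in the generators, and the word problem is decidable [3, 1]. However, *no algorithm decides whether a given word represents an element of finite order* [1, Theorem 1.1].

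Identify $\mathfrak C$ with the middle-thirds Cantor set. Let $I_p\subseteq[0,1]$ be the convex hull of $p\mathfrak C$, and call $I_p\times I_q$ a *standard rectangle*. The standard rectangles $I_p\times I_q$ arising from one table are pairwise disjoint. Map each of them onto $I_{p'}\times I_{q'}$ by the product of the two increasing affine bijections. This defines a piecewise affine map $f_g$ in dimension $2$ that extends $g$.

**Lemma 4.3.** *If $g_n\circ\dots\circ g_1$ is the identity, then $f_{g_n}\circ\dots\circ f_{g_1}$ fixes every point at which it is defined.*

*Proof.* A non-empty intersection of two standard rectangles is standard. The increasing affine bijection $I_p\to I_{p'}$ maps $I_{pu}$ onto $I_{p'u}$ for every word $u$. By induction on $n$, the set of points that pass through a prescribed sequence of $n$ boxes is therefore empty or a standard rectangle. On this rectangle the composite is affine. It fixes the four corners, since they lie in $\mathfrak C^2$. Hence it fixes the whole rectangle. ∎

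**Proof of Theorem 4.1 (A).** We claim that $f_g$ is bounded exactly when $g$ has finite order. If $g^p$ is the identity, Lemma 4.3 shows that every forward orbit of $f_g$ has at most $p$ points. Conversely, suppose that all forward orbits have at most $B$ points. Then every orbit of the bijection $g$ is a cycle of length at most $B$, so $g^{B!}$ is the identity.

By Lemma 4.2 and Theorem 3.1, the monoid $M(G_{f_g})$ is biautomatic if $g$ has finite order, and is not quasi-automatic otherwise. Its presentation is computable by Lemma 2.3. An algorithm for $\mathcal P$ would thus solve the torsion problem of $2V$. ∎

**Proof of Theorem 4.1 (B).** We move the input word from the list of boxes into the coefficients of the map. Fix generators $g_1,\dots,g_s$ of $2V$, closed under inverses, and a table for each. Write $f_i=f_{g_i}$. The input is

$$g=g_{i_n}\circ\dots\circ g_{i_1},$$

where we may assume $n\ge2$.

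Put $\kappa_i(\tau)=(\tau+2i-2)/(2s)$. The intervals $J_i=\kappa_i([0,1])$, $1\le i\le s$, are pairwise disjoint subsets of $[0,1]$. Encode the input by the rational number

$$\tau_0=\kappa_{i_1}\circ\dots\circ\kappa_{i_n}(0).$$

Define a map $F$ on triples $(z,\tau,\chi)\in[0,1]^2\times[0,1]\times[0,1]$ by two rules:

$$\begin{aligned}
F(z,\tau,\chi)&=\bigl(f_i(z),\ \kappa_i^{-1}(\tau),\ \chi+\tfrac1n\bigr)&&\text{if }z\in\operatorname{dom}f_i,\ \tau\in J_i,\ \chi\le1-\tfrac1n,\\
F(z,0,1)&=(z,\tau_0,0).
\end{aligned}$$

The first rule executes one letter stored in $\tau$ and advances the clock $\chi$. The second reloads the word. The boxes are pairwise disjoint, and $F$ is injective and affine on each. Their number and dimensions do not depend on the input. By construction,

$$F^{n+1}(z,\tau_0,0)=\bigl(f_{i_n}\circ\dots\circ f_{i_1}(z),\ \tau_0,\ 0\bigr), \tag{5}$$

and one side is defined exactly when the other is.

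Suppose that $g^p$ is the identity. The first rule can be applied at most $n$ times in succession. So within $n+1$ steps, every trajectory either stops or reaches a point $(z,\tau_0,0)$. By (5) and Lemma 4.3, within a further $(n+1)p$ steps it either stops or returns to that point. Hence every forward orbit has at most $(n+1)(p+1)$ points.

Conversely, suppose that all forward orbits of $F$ have at most $B$ points. Applying (5) to $z\in\mathfrak C^2$ shows that every orbit of $g$ has at most $B$ points, so $g$ has finite order.

Thus $F$ is bounded exactly when $g$ has finite order. By Lemma 4.2, the system $G_F$ has rank $5$, and its graph and ranks are independent of the input. We conclude as in part (A). ∎

Combining part (B) with the embedding of Lemma 2.3 gives a statement about matrices.

**Corollary 4.4.** *There are constants $k$ and $n$ for which it is undecidable whether $k$ given diagonal $n\times n$ matrices over $\mathbb N$ generate an automatic semigroup. The same holds for biautomaticity, asynchronous automaticity and quasi-automaticity.*

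**Corollary 4.5.** *There is no computable function $\Gamma$ of finite presentations such that every automatic commutative monoid with presentation $P$ has an automatic structure whose language is accepted by an automaton with at most $\Gamma(P)$ states.*

*Proof.* Suppose that $\Gamma$ exists. Given $g\in2V$, compute the presentation $P$ of $M(G_{f_g})$. If $g$ has finite order, this monoid is automatic. By also tracking the type of the word read so far, we obtain automata for all the languages $L_\alpha$ with at most $k=|Y|\,\Gamma(P)$ states. By (2), every orbit has at most $N=|Y^\circ|k^k$ points, so $g^{N!}$ is the identity. Thus $g$ has finite order exactly when $g^{N!}$ is the identity. This is decidable, a contradiction. ∎

## 5 Conclusions

The automatic members of the class of finitely generated commutative monoids cannot be recognised by an algorithm, even when the number of generators is fixed. Two questions remain. First, gluing systems of rank one are always bounded, and boundedness is undecidable in rank three. Our method does not settle rank two, which concerns partial affine maps of intervals. Second, we have not tried to minimise the number of generators in Theorem 4.1(B), and the least number for which automaticity is undecidable is unknown to us.

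# Technical Appendix

## A Proof of Lemma 2.3

Take the generators $\varepsilon_\alpha=(\alpha,0)$ for $\alpha\in Y$, and $g_{\alpha,i}=(\alpha,y_i)$, where $y_1,\dots,y_{r_\alpha}$ is the basis of $C_\alpha$. Every element has a unique *normal form* $\varepsilon_\delta\prod_jg_{\delta,j}^{n_j}$. Impose commutativity and the following relations:

- $\varepsilon_\alpha\varepsilon_\beta=\varepsilon_{\alpha\wedge\beta}$;
- $g_{\alpha,i}\varepsilon_\alpha=g_{\alpha,i}$;
- for $\delta<\alpha$, the word $g_{\alpha,i}\varepsilon_\delta$ equals its normal form.

All of them hold in $M(G)$. Given a non-empty word, insert $\varepsilon_\alpha$ beside every $g_{\alpha,i}$ and merge all the $\varepsilon$'s into a single $\varepsilon_\delta$. The last family of relations then removes the generators $g_{\alpha,i}$ with $\alpha>\delta$. The result is a normal form, so we have a semigroup presentation. Adding $\varepsilon_\top=1$ gives a monoid presentation.

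Let $p_1,p_2,\dots$ be the primes. Map $(\alpha,x)$ to the diagonal matrix whose entry at $v\in V$ is

$$\prod_ip_i^{(\varphi_{\alpha,v}x)_i}\ \text{ if }v\le\alpha,\qquad0\ \text{ otherwise}.$$

This is a homomorphism, because $v\le\alpha\wedge\beta$ holds exactly when $v\le\alpha$ and $v\le\beta$. Since $|V|\ge3$, the positions of the non-zero entries determine $\alpha$. For $\alpha\in Y^\circ$, any non-zero entry then determines $x$, because $\varphi_{\alpha,v}$ is injective. ∎

## B Proof of Lemma 3.4

A *route* is a sequence $\alpha_0,\dots,\alpha_n$ in $Y^\circ$, with $n\ge0$, in which any two consecutive terms are an edge and one of its endpoints, in either order. A step from $e$ to $v$ applies $\Psi_{e,v}$. A step from $v$ to $e$ applies its inverse, which is defined on $\Psi_{e,v}X_e$.

A route thus induces a partial map $\theta$ from $X_{\alpha_0}$ to $X_{\alpha_n}$. Its domain is a rational polyhedral cone, and it extends to a rational linear map. For each induced map $\theta$, fix one such extension $\hat\theta$. The reversed route induces $\theta^{-1}$. The orbit of a point consists of its images under the induced maps.

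*There are finitely many induced maps.* Let $N$ bound the size of an orbit. Every point of an orbit is reached from every other by a route with fewer than $N$ steps. Let $\Lambda$ be the finite set of extensions $\hat\theta$ belonging to such short routes.

For an arbitrary induced map $\theta$, the convex set $\operatorname{dom}\theta$ is covered by the finitely many subspaces $\{x:\hat\theta x=\lambda x\}$, where $\lambda\in\Lambda$ has the same source and target as $\theta$. A convex set covered by finitely many subspaces lies in one of them. So $\theta$ agrees on its domain with some $\lambda\in\Lambda$.

Apply this to the initial parts $\alpha_0,\dots,\alpha_i$ of a route inducing $\theta$, obtaining $\lambda_i\in\Lambda$. Induction on the length of the route gives

$$\operatorname{dom}\theta=X_{\alpha_0}\cap\bigcap_{i<n,\ \alpha_i\in V}\lambda_i^{-1}\bigl(\Psi_{\alpha_{i+1},\alpha_i}X_{\alpha_{i+1}}\bigr).$$

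The sets in this intersection come from a finite family. So there are finitely many domains, and hence finitely many induced maps.

*The cells.* For each $\alpha$, choose a finite set $H_\alpha$ of rational linear forms on $\mathbb R^{r_\alpha}$ containing the coordinate forms. For $v\in V$, require also that each cone $\Psi_{e,v}X_e$ be defined by inequalities $h\ge0$ with $h\in H_v$.

For $x\in X_\alpha$, let $\Theta(x)$ be the set of induced maps with source $\alpha$ that are defined at $x$. Let $c(x)$ be the set of all $x'\in\mathbb R^{r_\alpha}$ such that

$$\operatorname{sgn}h(\hat\theta x')=\operatorname{sgn}h(\hat\theta x) \tag{6}$$

for every $\theta\in\Theta(x)$ and every $h\in H_\beta$, where $\beta$ is the target of $\theta$.

The set $c(x)$ is a relatively open rational polyhedral cone containing $x$. Since $\Theta(x)$ contains the identity, $c(x)\subseteq X_\alpha$ and $c(0)=\{0\}$. The closure of $c(x)$ is obtained by relaxing the strict inequalities in (6). There are finitely many sets $c(x)$.

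Whether a route that is defined at a point can be extended by one more step depends only on inequalities $h\ge0$ at the image of that point. Induction on the length of routes therefore gives

$$x'\in\overline{c(x)}\ \Rightarrow\ \Theta(x)\subseteq\Theta(x'),\qquad\qquad x'\in c(x)\ \Rightarrow\ \Theta(x)=\Theta(x'). \tag{7}$$

By the second implication, $x'\in c(x)$ implies $c(x')=c(x)$. So the sets $c(x)$ partition $X_\alpha$.

*Property 1.* Let $x'\in\overline{c(x)}$ and $x''\in c(x')$. By (7), the forms $h\circ\hat\theta$ with $\theta\in\Theta(x)$ have the same signs at $x''$ as at $x'$. Thus $x''\in\overline{c(x)}$.

*Property 2.* Let $\theta\in\Theta(x)$ and $x'\in c(x)$. For every $\eta\in\Theta(\theta x)$ we have $\eta\circ\theta\in\Theta(x)=\Theta(x')$. Condition (6) for these composites gives $\theta x'\in c(\theta x)$. Hence $\theta(c(x))\subseteq c(\theta x)$. The same argument for $\theta^{-1}$ at $\theta x$ gives equality. Take $\theta=\Psi_{e,v}$. ∎

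## C Proof of Lemma 3.5

*Existence.* For $x=0$, use the empty chain. Otherwise let $c$ be the cell containing $x$. Since $\bar c$ is closed and lies in the non-negative orthant, there is a largest $\lambda$ with $x-\lambda b_c\in\bar c$. As $c$ is relatively open, $\lambda>0$ and $x-\lambda b_c\notin c$. By Lemma 3.4, this vector is zero or lies in a non-zero cell $c'\prec c$. Continue by induction on the dimension.

*Uniqueness.* Let $x=\sum_i\lambda_ib_{c_i}$ be an expression of the stated form with $j\ge1$, and put $y=x-\lambda_1b_{c_1}$. Then $y=0$ or $y\in\bar c_2$. In both cases $y$ lies in the relative boundary of $c_1$.

The sum of a point of $\bar c_1$ and a point of $c_1$ belongs to $c_1$. Consequently $x\in c_1$, and $y-\epsilon b_{c_1}\notin\bar c_1$ for every $\epsilon>0$. So $c_1$ and $\lambda_1$ are the cell and the number found above, and induction applies to $y$.

*Claim 1.* The map $\Psi_{e,v}$ is linear and injective, preserves norms on $X_e$, and maps cells onto cells. Hence it maps chains to chains and $b_c$ to $b_{\Psi_{e,v}c}$. The claim follows from uniqueness.

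*Claim 2.* Let $\lambda_c(x)$ be the coefficient of $b_c$ in the expression of $x$, taken to be zero if $c$ does not occur. The barycentres of a chain are linearly independent, since otherwise a small perturbation of positive coefficients would violate uniqueness. Subsequences of chains are chains, so $\lambda_c$ is linear on the closed cone spanned by the barycentres of any chain. Finitely many such cones cover the convex set $X_\alpha$. Therefore $\lambda_c$ is Lipschitz.

List the non-zero cells of $X_\alpha$ in order of non-increasing dimension, and put $s_c(x)=\sum_{c'\text{ before }c}\lambda_{c'}(x)$. Then

$$\gamma_x(t)=\sum_c\min\bigl\{\lambda_c(x),\ \max\{0,\,t-s_c(x)\}\bigr\}\,b_c .$$

This is Lipschitz in $x$, with a constant independent of $t$. ∎

## D Proof of Lemma 4.2

Embed $[0,1]^d$ affinely in the vectors of norm $1$ in $\mathbb R_{\ge0}^{d+1}$ by

$$\iota(z)=\Bigl(1-\tfrac1d\textstyle\sum_iz_i,\ \tfrac{z_1}d,\dots,\tfrac{z_d}d\Bigr).$$

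Divide each box of dimension $j$ into $j!$ closed rational simplices, according to the order of its normalised coordinates. Let $n$ be the total number of simplices.

Start with one vertex $o$ of rank $d+1$. For each simplex $T$ with vertices $t_1,\dots,t_k$, add graph vertices $v_T,v'_T$ and edges

$$e_T=\{o,v_T\},\qquad e'_T=\{v_T,v'_T\},\qquad e''_T=\{v'_T,o\},$$

all of rank $k$. The columns of $\Psi_{e_T,o}$ are the vectors $\iota(t_i)$. The columns of $\Psi_{e''_T,o}$ are the vectors $\iota(F(t_i))$. The other four matrices are identities. Each matrix is stochastic. Its columns are linearly independent, because they are affinely independent and have coordinate sum $1$. Let $m$ be a common denominator of all entries. This defines $G_F$.

Links are invariant under scaling, so it suffices to consider points of norm $1$. If $z\in T$ has barycentric coordinates $x$, there is a path of links

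$$(o,\iota z),\ (e_T,x),\ (v_T,x),\ (e'_T,x),\ (v'_T,x),\ (e''_T,x),\ (o,\iota F(z)).$$

Every point of norm $1$ outside $o$ lies on exactly one such path, and these paths contain all links between points of norm $1$.

Consider the undirected graph on $[0,1]^d$ that joins $z$ to $F(z)$. Every orbit of norm $1$ with more than one point consists of a copy of a connected component $Z$ of this graph, together with at most $5n|Z|$ further points. Every component occurs in an orbit. Hence $G_F$ is bounded exactly when the components have bounded size. In particular, if $G_F$ is bounded, so is $F$.

Conversely, suppose that every forward orbit has at most $B$ points. The forward orbits of any two points in one component meet. So they all end in the same cycle, or at the same point where $F$ is undefined. Fix a point $z_0$ of this cycle, or this final point. Every point of the component reaches $z_0$ in fewer than $B$ steps. If there are $\nu$ boxes, every point has at most $\nu$ preimages. The component therefore has at most $1+\nu+\dots+\nu^{B-1}$ points, and $G_F$ is bounded. ∎
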